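\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ST}{\mathrm{S\!-\!T}}

\title[Dilating the Spectrum]{Spectral Sets in Cyclic Groups of Square-Free Order:\\
A Short Proof by Dilating the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Somlai proved that the spectral-to-tile direction of Fuglede's conjecture
passes from $\Z_n$ to $\Z_n\times\Z_p$ when $n$ is square-free and $p>n$ is
prime. Tan and Zhang then proved this direction for every square-free order.
We give a short, self-contained proof of the second theorem, and hence of the
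first. It uses the irreducibility of cyclotomic polynomials over $\mathbb Q$,
one congruence between determinants, and a dimension count. The same method
shows that, in any finite cyclic group, a spectrum of $A$ remains a spectrum
when multiplied by an odd integer coprime to $|A|$.
\end{abstract}
\maketitle

\section{Introduction}

A bounded set $\Omega\subseteq\mathbb R^d$ of positive measure is called
\emph{spectral} when $L^2(\Omega)$ has an orthogonal basis of exponential
functions. Fuglede \cite{Fuglede} conjectured that the spectral sets are
exactly the sets that tile $\mathbb R^d$ by translations.

The first counterexample was found by Tao \cite{Tao} in dimension five. Both
implications fail in dimension three \cite{KM,FMM} and, by a preprint of
T.~Zhang \cite{Zhang}, in dimension two. On the line, the reductions of Dutkay
and Lai \cite{DL} and the rationality theorem of Fu and Song \cite{FS} turn the
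conjecture into a question about finite cyclic groups.

Let $A$ be a non-empty subset of $\Z_N$, and put $\zeta=e^{2\pi i/N}$. We give
the space $\C^A$ of functions on $A$ its standard inner product, and for
$t\in\Z_N$ we define $\chi_t\in\C^A$ by
\[
    \chi_t(a)=\zeta^{ta}\qquad(a\in A).
\]
A set $\Lambda\subseteq\Z_N$ is a \emph{spectrum} of $A$ if the vectors
$\chi_\lambda$, $\lambda\in\Lambda$, form an orthogonal basis of $\C^A$, and
$A$ is \emph{spectral} if it has a spectrum. The set $A$ \emph{tiles} $\Z_N$ if
its translates by the elements of some set $B$ partition $\Z_N$, in symbols
$A\oplus B=\Z_N$. As in \cite{Somlai}, $\ST(G)$ means that all spectral subsets
of the group $G$ are tiles.

For square-free $N$ the tile-to-spectral direction is a known consequence of
Tijdeman's dilation theorem \cite{Tijdeman}. This was observed by \L aba and
Meyerowitz, and a proof is published in \cite{Shi}. The converse was proved for
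two prime factors by Malikiosis and Kolountzakis \cite{MK}, for three by Shi
\cite{Shi}, and for four by Kiss, Malikiosis, Somlai and Vizer \cite{KMSV}.
Developing the large-prime method of \cite{FKMS}, Somlai reached arbitrarily
many prime factors by means of the following theorem.

\begin{thm}[Somlai {\cite[Theorem~1.1]{Somlai}}]\label{thm:somlai}
For every square-free $n$ and every prime $p>n$,
\[
    \ST(\Z_n)\quad\Longrightarrow\quad\ST(\Z_n\times\Z_p).
\]
\end{thm}

Tan and Y.~Zhang later removed the restriction on the sizes of the primes.

\begin{thm}[Tan--Zhang {\cite[Theorem~1.1]{TZ}}]\label{thm:main}
Let $N$ be square-free, and let $A\subseteq\Z_N$ be a spectral set with $m$
elements. Then $m\mid N$ and $A\oplus m\Z_N=\Z_N$.
\end{thm}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:somlai}: if $p>n$, then
$\Z_n\times\Z_p$ is cyclic of square-free order $np$. Together with the
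tile-to-spectral direction, it gives Fuglede's conjecture for all square-free
orders. Our purpose is to give a simpler proof of both theorems.

Somlai's argument separates the cases $p\nmid|A|$ and $p\mid|A|$. It uses a
levelwise cube rule, a cardinality bound of \L aba and Marshall, a common
spectrum for the levels of $A$, and the classification of the tiles of $\Z_n$.
Tan and Zhang saw that it suffices to eliminate, one at a time, the odd primes
$p$ that do not divide $|A|$. To do so they compare coefficients over a
cyclotomic field to show that $p$ Gram matrices have the same off-diagonal
blocks, derive a quadratic identity for these blocks, and show by an infinite
$p$-adic descent that they vanish. A separate parity argument handles the
prime $2$.

We keep the plan of Tan and Zhang, and Proposition~\ref{prp:dilation} is their
elimination theorem stated in terms of dilations. What is new is its proof,
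which needs none of the tools just listed. If $\Lambda$ is a spectrum and
$p\nmid|A|$, then the vectors $\chi_{p\lambda}$ are at least a \emph{basis},
because their determinant is non-zero modulo $p$. For odd $p$, orthogonality
then follows by counting dimensions. The prime $2$ is taken last, when a basis
is all that is needed.

Section~\ref{sec:tools} contains three short lemmas, and
Section~\ref{sec:step} completes the proof. Section~\ref{sec:extension}, on
which the proof does not depend, carries the method over to arbitrary cyclic
groups.

\section{Cyclotomic divisibility and linear algebra}\label{sec:tools}

In this section $N$ is any positive integer and $A\subseteq\Z_N$ has $m\geq1$
elements.

\subsection{Orthogonality and independence}
The first lemma is standard.

\begin{lem}\label{lem:gcd}
Whether $\chi_s\perp\chi_t$ depends only on $\gcd(s-t,N)$.
\end{lem}

\begin{proof}
The inner product $\langle\chi_s,\chi_t\rangle$ is the value of the mask
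polynomial $\sum_{a\in A}z^a\in\Z[z]$ at $\zeta^{s-t}$, a primitive root of
unity of order $r=N/\gcd(s-t,N)$. It vanishes exactly when the cyclotomic
polynomial $\Phi_r$ divides the mask polynomial.
\end{proof}

The second applies to a determinant the Frobenius congruence that underlies the
dilation theorem for tilings \cite{Tijdeman}, \cite[Lemma~3.1]{CM}. Only the
case $q=p$ is used before Section~\ref{sec:extension}.

\begin{lem}\label{lem:basis}
Let $\Lambda$ be a spectrum of $A$, and let $q$ be a power of a prime
$p\nmid m$. Then the $m$ vectors $\chi_{q\lambda}$, $\lambda\in\Lambda$, form a
basis of $\C^A$.
\end{lem}

\begin{proof}
Put $D=\det(\zeta^{\lambda a})_{\lambda\in\Lambda,\,a\in A}$. The rows are
orthogonal and have squared norm $m$, so $D\overline D=m^m$. Since
$x\mapsto x^q$ is a ring endomorphism of $\Z[\zeta]/p\Z[\zeta]$,
\[
    \det(\zeta^{q\lambda a})\equiv D^q \pmod{p\Z[\zeta]}.
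\]
If the left-hand side were zero, then $m^{mq}/p=(D^q/p)\,\overline D^{\,q}$
would be an algebraic integer. Being rational, it would be an integer, contrary
to $p\nmid m$.
\end{proof}

\subsection{A dimension count}

\begin{lem}\label{lem:dimension}
Let $X$ and $Y$ be complementary subspaces of a finite-dimensional inner
product space $V$, and let $U\colon V\to V$ be an invertible linear map. If
$UX\perp Y$ and $U^2X\perp Y$, then $UX=X$ and $X\perp Y$.
\end{lem}

\begin{proof}
Both $UX$ and $U^2X$ lie in $Y^\perp$ and have dimension
$\dim X=\dim Y^\perp$. Hence $UX=Y^\perp=U^2X$. Cancelling $U$ gives
$X=UX=Y^\perp$.
\end{proof}

\section{Dilation step}\label{sec:step}

We leave $A$ and the group fixed and multiply the spectrum by one prime at a
time. For a large prime, multiplication of one member of a spectral pair is
already used in \cite{FKMS} and \cite[Lemma~3.1]{Somlai}.

\begin{prp}\label{prp:dilation}
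Let $N=np$ and $A\subseteq\Z_N$, where $p$ is an odd prime dividing neither $n$
nor $|A|$. If $\Lambda$ is a spectrum of $A$, then so is $p\Lambda$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:basis} the vectors $\chi_{p\lambda}$, $\lambda\in\Lambda$,
form a basis of $\C^A$. We must show that they are orthogonal.

Let $U$ be pointwise multiplication by $\chi_n$. It is invertible, and
$U\chi_t=\chi_{t+n}$. As $n$ and $p$ are coprime, all integers $x,j$ satisfy
\[
    \gcd(px+jn,N)=\gcd(x,n)\gcd(j,p),
    \qquad
    \gcd(x,N)=\gcd(x,n)\gcd(x,p).
\]
Take $x=\lambda-\mu$ with $\lambda,\mu\in\Lambda$ distinct. Since
$\chi_\lambda\perp\chi_\mu$, Lemma~\ref{lem:gcd} gives
\begin{equation}\label{eq:orth}
    U^j\chi_{p\lambda}\perp\chi_{p\mu}
    \qquad\text{whenever}\qquad
    \gcd(j,p)=\gcd(\lambda-\mu,p).
\end{equation}
The choice $j=0$ settles the pairs with $\lambda\equiv\mu\pmod p$.

For the other pairs, fix a residue $r$ modulo $p$. Let $X$ be the span of the
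basis vectors $\chi_{p\lambda}$ with $\lambda\equiv r\pmod p$, and let $Y$ be
the span of the remaining ones, so that $X$ and $Y$ are complementary. Because
$p$ is odd, \eqref{eq:orth} with $j=1$ and $j=2$ gives $UX\perp Y$ and
$U^2X\perp Y$. By Lemma~\ref{lem:dimension}, $X\perp Y$.
\end{proof}

We restate Theorem~\ref{thm:main} and deduce it.

\begin{thm*}
Let $N$ be square-free, and let $A\subseteq\Z_N$ be a spectral set with $m$
elements. Then $m\mid N$ and $A\oplus m\Z_N=\Z_N$.
\end{thm*}

\begin{proof}
Let $\Lambda$ be a spectrum of $A$, and put $d=\gcd(m,N)$ and $k=N/d$. Since
$N$ is square-free, $k$ is the product of the primes that divide $N$ but not
$m$. Multiply $\Lambda$ by the odd prime factors of $k$ in turn. By
Proposition~\ref{prp:dilation}, the result is a spectrum of $A$. If $k$ is
even, apply Lemma~\ref{lem:basis} to this spectrum with $q=2$. In either case
the functions
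\[
    \chi_{k\lambda}(a)=e^{2\pi i\lambda a/d},\qquad\lambda\in\Lambda,
\]
span $\C^A$, so they separate the points of $A$. They depend only on $a$
modulo $d$, and therefore the $m$ elements of $A$ are distinct modulo $d$. As
$d\mid m$, this forces $d=m$. Thus $m\mid N$ and $A$ is a complete residue
system modulo $m$, that is, $A\oplus m\Z_N=\Z_N$.
\end{proof}

Taking $N=np$ proves Theorem~\ref{thm:somlai}.

\begin{rmk}
The hypothesis $\ST(\Z_n)$ of Theorem~\ref{thm:somlai} was not needed, and
$p>n$ served only to ensure $p\nmid n$. No result about tilings was used.
\end{rmk}

\section{Extension of the method}\label{sec:extension}

\noindent\textbf{Dilation in arbitrary cyclic groups:}

Lemma~\ref{lem:dimension} also says that $X$ is invariant under $U$. This lets
us repeat the argument inside $X$ when a higher power of $p$ divides $N$, a
case not covered by the elimination theorem of \cite{TZ}. The outcome is an
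analogue of Tijdeman's theorem for spectra and odd multipliers.

\begin{thm}\label{thm:general}
Let $N$ be any positive integer, and let $\Lambda$ be a spectrum of
$A\subseteq\Z_N$. Then $k\Lambda$ is a spectrum of $A$ for every odd integer
$k$ coprime to $|A|$.
\end{thm}

\begin{proof}
Since $-\Lambda$ is a spectrum as well, it suffices to treat an odd prime
$k=p$. Write $N=nq$ with $q=p^\alpha$, $\alpha\geq0$ and $p\nmid n$, and let
$U$ be multiplication by $\chi_n$. Now
\begin{equation}\label{eq:gcd2}
    \gcd(qx+jn,N)=\gcd(x,n)\gcd(j,q),
\end{equation}
so for distinct $\lambda,\mu\in\Lambda$ Lemma~\ref{lem:gcd} gives
\begin{equation}\label{eq:orth2}
    U^j\chi_{q\lambda}\perp\chi_{q\mu}
    \qquad\text{whenever}\qquad
    \gcd(j,q)=\gcd(\lambda-\mu,q).
\end{equation}
The vectors $\chi_{q\lambda}$ form a basis by Lemma~\ref{lem:basis}. For
$C\subseteq\Lambda$, let $X_C$ be the span of those with $\lambda\in C$.

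Let $0\leq i<\alpha$, let $C$ be a congruence class of $\Lambda$ modulo $p^i$,
and let $E\subseteq C$ be a congruence class of $\Lambda$ modulo $p^{i+1}$. We
show by induction on $i$ that
\begin{equation}\label{eq:claim}
    U^{p^i}X_E=X_E
    \qquad\text{and}\qquad
    X_E\perp X_{C\setminus E}.
\end{equation}
First, $U^{p^i}X_C=X_C$. For $i=0$ this holds because $X_C=\C^A$, and for $i>0$
because $U^{p^{i-1}}X_C=X_C$ by induction. Next,
$\gcd(\lambda-\mu,q)=p^i$ for $\lambda\in E$ and $\mu\in C\setminus E$, so
\eqref{eq:orth2} applies to these pairs with $j=p^i$ and $j=2p^i$.
Lemma~\ref{lem:dimension}, for the map $U^{p^i}$ on the space $X_C$, now gives
\eqref{eq:claim}.

Finally, let $\lambda,\mu\in\Lambda$ be distinct, and write $x=\lambda-\mu$ and
$\gcd(x,q)=p^i$. If $i=\alpha$, then $\gcd(px,N)=\gcd(x,N)$. If $i<\alpha$,
then $U^{p^{i+1}}\chi_{q\lambda}\perp\chi_{q\mu}$ by \eqref{eq:claim}, and by
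\eqref{eq:gcd2}
\[
    \gcd(qx+p^{i+1}n,N)=p^{i+1}\gcd(x,n)=\gcd(px,N).
\]
In both cases $\chi_{p\lambda}\perp\chi_{p\mu}$ by Lemma~\ref{lem:gcd}.
\end{proof}

\noindent\textbf{Reducing the modulus:}

Let $A\subseteq\Z_N$ be spectral, and let $M$ be the largest divisor of $N$
whose prime factors all divide $2|A|$. By Theorem~\ref{thm:general} with
$k=N/M$, the space $\C^A$ has an orthogonal basis of functions
$a\mapsto e^{2\pi i\lambda a/M}$. Hence reduction modulo $M$ maps $A$
injectively onto a spectral subset of $\Z_M$. If that subset tiles $\Z_M$ with
complement $B$, then $A$ tiles $\Z_N$ with the preimage of $B$. So $A$ is a
tile whenever $\ST(\Z_M)$ holds.

Recent preprints of Song and Wang \cite{SW} and of Fan and Kiss \cite{FK} prove
$\ST(\Z_M)$ when $M$ has two distinct prime factors, the prime-power case being
due to \L aba \cite{Laba}. Granting these results, every spectral set of
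cardinality $2^ap^b$, with $p$ prime, in any finite cyclic group is a tile.

\section{Acknowledgement}

Theorems~\ref{thm:somlai} and~\ref{thm:main} belong to Somlai and to Tan and
Zhang, respectively. The idea of removing only the primes that do not divide
$|A|$, with $2$ left to the end, is in \cite{TZ}. Showing that a determinant of
roots of unity is non-zero by reducing it modulo a prime is a classical device,
familiar from proofs of Chebotar\"ev's theorem on the minors of the Fourier
matrix.

\end{document}
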